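\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Optimal constraints on long-baseline $\nu_\mu\to\nu_e$ oscillations
from disappearance experiments, for any number of neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, for any number of neutrinos and any mass spectrum, the
largest $\nu_\mu\to\nu_e$ amplitude allowed by the parameters of $\nu_e$ and
$\nu_\mu$ disappearance is the minimal weighted sum of the distances from a
point of the complex plane to the oscillation phase factors. A similar formula
gives the smallest amplitude. Both bounds are attained. They remain exact, with
modified points, for a charged-current potential of arbitrary profile. The
neutral-current potential leaves an explicitly bounded error which does not
depend on the mixing of $\nu_\tau$ with sterile neutrinos.
\end{abstract}

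\maketitle

The number of light massive neutrinos is one of the open questions of particle
physics. The flavor fields are mixtures
$\nu_{\alpha L}=\sum_j U_{\alpha j}\,\nu_{jL}$ of fields with definite mass,
where $U$ is unitary and $\alpha$ runs over $e,\mu,\tau$ and any sterile
flavors that may exist. Solar, atmospheric, reactor and accelerator data are
well described by three massive neutrinos, with
$\Delta m^2_{21}\simeq7.5\times10^{-5}\,\mathrm{eV}^2$ and
$|\Delta m^2_{31}|\simeq2.5\times10^{-3}\,\mathrm{eV}^2$ \cite{NuFit}. Further
states are not excluded. Their masses and phases would affect the
$\nu_\mu\to\nu_e$ transitions with which long-baseline (LBL) experiments search
for CP violation. It is therefore important to know how much these transitions
are constrained by disappearance experiments, which in vacuum are insensitive
to the phases of $U$.

Bilenky, Giunti and Grimus \cite{BGG-talk,BGG} studied this problem in the 2+2
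schemes, in which two pairs of close masses are separated by a gap of about
1~eV. Let $c_\alpha=\sum_j|U_{\alpha j}|^2$, summed over the pair that drives
atmospheric oscillations. From the limits $c_e\le a^0_e$ and
$c_\mu\ge1-a^0_\mu$, and from the upper limit $A^0_{\mu;e}$ on the amplitude of
short-baseline (SBL) $\nu_\mu\to\nu_e$ oscillations, they obtained
\begin{equation}
P^{(\mathrm{LBL})}_{\nu_\mu\to\nu_e}\le
\min\left\{a^0_e(2-a^0_e),\;a^0_e+\tfrac14A^0_{\mu;e},\;
a^0_e+a^0_\mu-2a^0_ea^0_\mu\right\}.
\label{old}
\end{equation}

The 2+2 schemes were later ruled out \cite{MSTV}, and attention moved to
schemes with three mainly active and $N$ mainly sterile neutrinos. For these,
Giunti and Zavanin \cite{GZ} related the SBL appearance and disappearance
amplitudes. The LBL probability is known as an expansion in small parameters
for $N=1$ \cite{KP,Chatto}. For general $N$ it has been described by a
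non-unitary $3\times3$ matrix, whose off-diagonal parameters obey
Cauchy--Schwarz inequalities \cite{Antusch,Escrihuela,Blennow,FMN,EKL,HLU}.
This description requires the new oscillations to be averaged out. Sterile
states with splittings at or below the atmospheric scale are left aside in
Ref.~\cite{FMN} because of their strong model dependence.

In the following we find the best possible bounds, without assumptions on the
number of neutrinos, on their spectrum or on the size of the mixing. We assume
only that the neutrinos are stable and ultrarelativistic and have the standard
interactions. The derivations are given in the Appendices.

Let $m_1,\dots,m_n$ be the distinct neutrino masses. A mass may be shared by
several states. We define
\begin{equation}
p_k=\sum_j|U_{ej}|^2,\qquad q_k=\sum_j|U_{\mu j}|^2,\qquad
z_k=\sum_jU_{ej}U^*_{\mu j},
\label{pqz}
\end{equation}
where the sums run over the states with mass $m_k$. In vacuum, at distance $L$
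and energy $E$,
\begin{equation}
P_{\nu_e\to\nu_e}=\Big|\sum_kp_kg_k\Big|^2,\qquad
P_{\nu_\mu\to\nu_\mu}=\Big|\sum_kq_kg_k\Big|^2,\qquad
P\equiv P_{\nu_\mu\to\nu_e}=\Big|\sum_kz_kg_k\Big|^2,
\label{prob}
\end{equation}
with $g_k=e^{-i\omega_kL}$ and $\omega_k=m_k^2/2E$. For antineutrinos $z_k$ is
replaced by $z_k^*$, and all the vacuum bounds below are unchanged. Even
perfect $\nu_e$ and $\nu_\mu$ disappearance experiments in vacuum cannot
measure more than $m_k$, $p_k$ and $q_k$. We call these the disappearance
parameters. They fix the weights $w_k\equiv\sqrt{p_kq_k}$, and the unitarity of
$U$ requires
\begin{equation}
|z_k|\le w_k,\qquad\sum_kz_k=0.
\label{polygon}
\end{equation}

Our main result is that, among all schemes with given disappearance parameters,
\begin{equation}
\max\sqrt P=W(g)\equiv\min_{\xi\in\mathbb C}\;\sum_kw_k\,|g_k-\xi|.
\label{max}
\end{equation}
The minimizing point $\xi_0$ is the Fermat--Torricelli--Weber point of the
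phase factors $g_k$ with weights $w_k$. If $\xi_0$ differs from all $g_k$, the
maximum is reached with one state for each mass. Otherwise it is enough to add
one degenerate state for each $g_k$ equal to $\xi_0$. The degeneracy can be
lifted with an arbitrarily small change of $P$.

There is also an optimal lower bound. Among the schemes in which a given mass
$m_r$ belongs to a single state,
\begin{equation}
\min\sqrt P=W_r(g)\equiv\max\Big\{0,\;
\sup_{\xi\in\mathbb C}\Big[w_r|g_r-\xi|-\sum_{k\ne r}w_k|g_k-\xi|\Big]\Big\}.
\label{min}
\end{equation}
If $\xi_0\ne g_r$, the probabilities in these schemes fill exactly the interval
$W_r^2\le P\le W^2$. Thus all CP-violating phases and all other rows of $U$ are
eliminated, for any $n$, by an optimization over one complex number.

Two ingredients of Eq.~(\ref{max}) are known. It is customary to use unitarity
to subtract the phase factor of one of the neutrinos from the amplitude
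\cite{Bilenky,GZ}. The duality between sums of distances and closed polygons is
a classical result on the Fermat--Weber problem \cite{Kuhn,KY}. To our
knowledge it has not been noticed that the unitarity polygon (\ref{polygon}) is
the dual of this problem, so that a free subtraction point gives the exact
answer.

Every value of $\xi$ gives an upper bound, and familiar bounds are particular
choices. The choice $\xi=\sum_kp_kg_k$, followed by the Cauchy--Schwarz
inequality, gives $P\le1-P_{\nu_e\to\nu_e}$. In SBL experiments with 3+$N$
mixing, $\xi=g_1\simeq g_2\simeq g_3$ gives
$\sqrt P\le2\sum_{k\ge4}w_k|\sin(\Delta m^2_{k1}L/4E)|$, which expresses the
relation of Ref.~\cite{GZ}. For three neutrinos the disappearance parameters
fix the unitarity triangle up to a reflection \cite{Denton}, and $W^2$ is the
larger of the two resulting probabilities whenever $\xi_0$ differs from all
$g_k$. Since the value $W$ is attained, no bound based on the disappearance
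parameters can be stronger.

The bound stays optimal in three situations that occur in practice. First, if
the $p_k$ and $q_k$ are only known to lie in a closed convex set $K$, then
\begin{equation}
\max\sqrt P=\inf_\xi\;\max_{(p,q)\in K}\;\sum_kw_k|g_k-\xi|.
\label{convex}
\end{equation}
Second, let a gap separate a group $I$ of masses from the others, so that SBL
appearance experiments impose $4|\sum_{k\in I}z_k|^2\le A^0_{\mu;e}$. Then
\begin{equation}
\max\sqrt P=\inf_{\xi,\xi'}\Big[\sum_{k\in I}w_k|g_k-\xi|
+\sum_{k\notin I}w_k|g_k-\xi'|+\tfrac12\sqrt{A^0_{\mu;e}}\,|\xi-\xi'|\Big].
\label{app}
\end{equation}
Third, for any average $\langle\,\cdot\,\rangle$ over energy and distance,
\begin{equation}
\max\sqrt{\langle P\rangle}=\max_{\langle|\varphi|^2\rangle=1}
W\big(\langle\varphi g_1\rangle,\dots,\langle\varphi g_n\rangle\big),
\label{avg}
\end{equation}
where $\varphi$ is a complex linear combination of the functions $g_k^*$.

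In the 2+2 schemes, with $a^0_e\le1/2$, the optimal form of Eq.~(\ref{old}) is
\begin{equation}
P^{(\mathrm{LBL})}_{\nu_\mu\to\nu_e}\le a^0_e+(1-2a^0_e)\,
\min\left\{a^0_e,\;\frac{A^0_{\mu;e}}{4(1-a^0_e)},\;a^0_\mu\right\}.
\label{twotwo}
\end{equation}
It lowers the first two entries of Eq.~(\ref{old}) by terms of second order in
the small quantities, and it is attained at the oscillation maximum.

Let us now consider the 3+$N$ schemes. We take as known the masses of the three
ordinary states, $p_1$, $p_2$, $p_3$, $q_3$, and the total admixtures
$d_e=\sum_{k\ge4}p_k$ and $d_\mu=\sum_{k\ge4}q_k$. The ratio $q_1/q_2$, the
number $N$ and the new masses are arbitrary. We define
\begin{gather}
\bar g=\frac{p_1g_1+p_2g_2}{p_1+p_2},\qquad
\sigma=\frac{\sqrt{p_1p_2}}{p_1+p_2}\,|g_1-g_2|,\qquad D=|g_3-\bar g|,
\nonumber\\
w_{12}=\sqrt{(p_1+p_2)(1-q_3-d_\mu)},\qquad w_s=\sqrt{d_ed_\mu}.
\end{gather}
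Then
\begin{equation}
\sqrt P\le\min_\xi\Big[w_3|g_3-\xi|+w_{12}\sqrt{|\bar g-\xi|^2+\sigma^2}
+w_s(1+|\xi|)\Big].
\label{threeN}
\end{equation}
If $\sigma>0$ and the minimum is not at $0$ or $g_3$, equality is reached with
one sterile neutrino. Hence at a given $L/E$ additional sterile neutrinos
cannot raise the maximum. Suppose that $w_{12}>w_3$ and that
$t\equiv\sigma w_3/\sqrt{w_{12}^2-w_3^2}$ satisfies $0<t\le D$, as it does
around the first oscillation maximum. Then we have the explicit bounds
\begin{equation}
\Big|\sqrt P-w_3D\Big|\le\sigma\sqrt{w_{12}^2-w_3^2}+(2+t)\sqrt{d_ed_\mu}.
\label{explicit}
\end{equation}
The last term has the size expected from the perturbative interference term of
3+1 mixing \cite{KP}. Here it is a rigorous limit for every number and every
mass of the sterile neutrinos.

As an illustration we take the first oscillation maximum, $g_3=-g_1$, with
$\Delta m^2_{21}/\Delta m^2_{31}=0.030$, $p_2/(p_1+p_2)=0.31$, $p_3=0.022$,
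$q_3=0.55$, $d_e=0.017$ and $d_\mu=0.024$. The last two numbers correspond to
the 90\% CL limits for averaged-out states in Table~1 of Ref.~\cite{HLU}. We
use them only as benchmark values, since the actual limits depend on the
masses. We find $w_3D=0.220$, $\sigma\sqrt{w_{12}^2-w_3^2}=0.0275$,
$w_s=0.0202$ and $t=0.008$, so that
\begin{equation}
0.023\le P\le0.083.
\label{numbers}
\end{equation}
Both ends are reached, to this accuracy, in 3+1 schemes. Without sterile
neutrinos the range is $0.037\le P\le0.062$. With the same input, conservation
of probability gives only $P\le1-P_{\nu_e\to\nu_e}\le0.152$.

We turn to matter effects. Let $\Pi_\alpha$ be the projector on the flavor
$\alpha$. The Hamiltonian is \cite{MSW}
\begin{equation}
H(x)=H_0+V_{CC}(x)\,\Pi_e+V_{NC}(x)\,(\Pi_e+\Pi_\mu+\Pi_\tau),
\label{ham}
\end{equation}
where $H_0$ is the vacuum Hamiltonian, $V_{CC}=\sqrt2\,G_FN_e$ and
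$V_{NC}=-G_FN_n/\sqrt2$. The electron and neutron densities $N_e$ and $N_n$ are
arbitrary integrable functions of $x$. For antineutrinos both potentials change
sign. We put $v=V_{NC}/2$ and $u=V_{CC}+v$, and solve the linear equations
\begin{align}
\frac{dg_k}{dx}&=i\,(\omega_kg_k+uf_e),& f_e&=\sum_lp_lg_l,& g_k(L)&=1,
\label{geq}\\
\frac{dh_k}{dx}&=-i\,(\omega_kh_k+vf_\mu),& f_\mu&=\sum_lq_lh_l,& h_k(0)&=1.
\label{heq}
\end{align}
They involve only the densities and the disappearance parameters. With
$s_\alpha(x)=\sqrt{1-|f_\alpha(x)|^2}$ and $\kappa(x)=\max\{|u(x)|,|v(x)|\}$,
we define
\begin{align}
G_k&=g_k(0)-i\int_0^Lv(x)\,f_\mu(x)\,g_k(x)\,dx,
\label{G}\\
\varepsilon&=\int_0^L|v(x)|\,s_e(x)
\Big[s_\mu(x)+\int_0^x\kappa(y)\,s_\mu(y)\,dy\Big]dx.
\label{eps}
\end{align}
In every scheme the amplitude in matter differs from $\sum_kz_kG_k$, apart from
an overall phase, by at most $\varepsilon$. Consequently
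\begin{equation}
\Big|\max\sqrt P-W(G)\Big|\le\varepsilon,\qquad
\Big|\min\sqrt P-W_r(G)\Big|\le\varepsilon,
\label{matter}
\end{equation}
where the extrema are taken over the same schemes as in Eqs.~(\ref{max}) and
(\ref{min}). For $V_{NC}=0$ we have $\varepsilon=0$, and the bounds are exact
for any electron density profile. For three neutrinos in uniform matter the
linearity of the amplitude in the $z_k$ is familiar from Ref.~\cite{KTY}. The
fact that the charged-current potential has rank one was used for an
exponential profile in Ref.~\cite{TL}.

Equation (\ref{matter}) involves no expansion in the mixing or in the
potentials. It includes active--sterile resonances, and it needs no information
on $\nu_\tau$. To estimate $\varepsilon$ at the first oscillation maximum we
take $N_n=N_e$ constant and insert the approximate three-neutrino vacuum
expressions $s_\mu\simeq\sin(\pi x/2L)$ and $s_e\simeq0.29\cos(\pi x/2L)$. This
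gives
\begin{equation}
\varepsilon\simeq0.29\,|v|L\,\big(1/\pi+0.087\,|u|L\big).
\end{equation}
For T2K and Hyper-Kamiokande ($L=295$~km, $V_{CC}L\simeq0.15$) we obtain
$\varepsilon\simeq0.004$. For DUNE ($L=1300$~km, $V_{CC}L\simeq0.7$) we obtain
$\varepsilon\simeq0.02$. Sterile admixtures of the benchmark size can roughly
double these estimates, which should be compared with $\sqrt P\simeq0.25$.

We have not found the exact extrema for $V_{NC}\ne0$. However, an uncertainty
of the order of $\varepsilon$ is inherent in any formula for the amplitude that
uses only the $e$ and $\mu$ rows of $U$. In Appendix~\ref{appC} we give two
schemes with the same masses and the same $e$ and $\mu$ rows in which $\sqrt P$
differs, at leading order, by $\sqrt2\,\varepsilon$.

In conclusion, we have determined the exact range of the $\nu_\mu\to\nu_e$
probability that is allowed by the parameters of $\nu_e$ and $\nu_\mu$
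disappearance, for any number of neutrinos and any mass spectrum. The result is
optimal in vacuum and for an arbitrary charged-current potential. In real
matter it locates the extreme amplitudes to within $\varepsilon$. A probability
outside these bounds, for all allowed values of the disappearance parameters,
could not be explained by any number of light sterile neutrinos with standard
propagation.

\appendix

\section{Derivation of the general bounds}
\label{appA}

In this Appendix the $g_k$ are arbitrary complex numbers and
$\mathcal A=\sum_kz_kg_k$.

The conditions (\ref{polygon}) follow from the Cauchy--Schwarz inequality and
from the orthogonality of the $e$ and $\mu$ rows. If $m_k$ belongs to a single
state, then $|z_k|=w_k$. Conversely, let the $z_k$ satisfy (\ref{polygon}). For
$p_k>0$ we assign to the mass $m_k$ two states with
\begin{equation}
(U_{ej})=\big(\sqrt{p_k},\;0\big),\qquad
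(U_{\mu j})=\Big(\frac{z_k^*}{\sqrt{p_k}},\;
\sqrt{q_k-\frac{|z_k|^2}{p_k}}\Big).
\label{realize}
\end{equation}
The second state is omitted if $|z_k|=w_k$. For $p_k=0$ we take one state with
$U_{ej}=0$ and $U_{\mu j}=\sqrt{q_k}$. The two rows so obtained reproduce
Eq.~(\ref{pqz}) and are orthonormal, so they can be completed to a unitary
matrix. (If there are only two states, we add a third which does not mix with
$\nu_e$ and $\nu_\mu$.) Hence (\ref{polygon}) describes exactly the possible
values of the $z_k$.

Since $\sum_kz_k=0$, for every $\xi$ we have
\begin{equation}
|\mathcal A|=\Big|\sum_kz_k(g_k-\xi)\Big|\le F(\xi)\equiv\sum_kw_k|g_k-\xi|.
\label{weak}
\end{equation}
If all $w_k$ vanish there is nothing more to prove. Otherwise $F$ is continuous
and grows at infinity, so it has a minimum at some point $\xi_0$. For
$g_k\ne\xi_0$ let $\eta_k=(g_k-\xi_0)/|g_k-\xi_0|$, and put
\begin{equation}
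B=\sum_{g_k\ne\xi_0}w_k\eta_k,\qquad w_0=\sum_{g_k=\xi_0}w_k.
\end{equation}
If $B\ne0$, the derivative of $F$ at $\xi_0$ in the direction $B/|B|$ is
$w_0-|B|$, and it cannot be negative. Thus $|B|\le w_0$ in all cases. For
$g_k=\xi_0$ we put $\eta_k=-B/w_0$, or $\eta_k=0$ if $w_0=0$. The numbers
$z_k=w_k\eta_k^*$ then satisfy (\ref{polygon}), and
\begin{equation}
\mathcal A=\sum_kw_k\eta_k^*(g_k-\xi_0)=F(\xi_0).
\end{equation}
This proves Eq.~(\ref{max}). The statement on the number of states follows from
Eq.~(\ref{realize}), because $|z_k|=w_k$ whenever $g_k\ne\xi_0$.

For the other bounds we use the minimax theorem \cite{Sion}: if $X$ is a
compact convex set, $Y$ is a convex set and $\phi(x,y)$ is continuous and
affine in each argument, then $\max_X\inf_Y\phi=\inf_Y\max_X\phi$. Let
$\mathcal Z\subset\mathbb C^n$ be compact and convex and contain a point with
$\sum_kz_k=0$. The infimum over $\xi$ of $\mathrm{Re}\sum_kz_k(g_k-\xi)$ is
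$-\infty$ unless $\sum_kz_k=0$. Therefore
\begin{equation}
\max_{z\in\mathcal Z,\;\sum_kz_k=0}\mathrm{Re}\,\mathcal A
=\inf_\xi\;\max_{z\in\mathcal Z}\;\mathrm{Re}\sum_kz_k(g_k-\xi).
\label{minimax}
\end{equation}

To prove Eq.~(\ref{min}) we choose the phase of the $\mu$ row such that
$z_r=w_r$, and take $\mathcal Z=\{z_r=w_r,\ |z_k|\le w_k\}$. The possible
amplitudes form a compact convex set $\mathcal C$. The triangle inequality
applied to $\sum_kz_k(g_k-\xi)$ gives $|\mathcal A|\ge W_r$. If
$0\in\mathcal C$, this bound is attained. Otherwise let $\mathcal A_0$ be the
point of $\mathcal C$ nearest to the origin, and let
$\eta=\mathcal A_0^*/|\mathcal A_0|$. By convexity
$|\mathcal A_0|=\min_{\mathcal C}\mathrm{Re}(\eta\mathcal A)$. Equation
(\ref{minimax}) with $g_k\to-\eta g_k$ and $\xi\to-\eta\xi$ gives
\begin{equation}
|\mathcal A_0|=\sup_\xi\Big[w_r\,\mathrm{Re}\,\eta(g_r-\xi)
-\sum_{k\ne r}w_k|g_k-\xi|\Big]\le W_r,
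\end{equation}
so the bound is attained again. If $\xi_0\ne g_r$, the maximizing scheme found
above has $|z_r|=w_r$. Since $\mathcal C$ is connected, $|\mathcal A|$ then
takes all values between $W_r$ and $W$.

For Eq.~(\ref{convex}) we let $\mathcal Z$ be the set of $z$ such that
$|z_k|\le\sqrt{p_kq_k}$ for all $k$ and some $(p,q)\in K$. It is compact, and
it is convex because the geometric mean is concave. It is invariant under a
common phase, so the maxima of $\mathrm{Re}\,\mathcal A$ and $|\mathcal A|$
coincide, and Eq.~(\ref{minimax}) gives the result.

For Eq.~(\ref{app}) we add a variable $\zeta$ with
$4|\zeta|^2\le A^0_{\mu;e}$. We repeat the argument with multipliers $\xi$ and
$\xi'$ for the constraints $\sum_{k\in I}z_k-\zeta=0$ and
$\sum_{k\notin I}z_k+\zeta=0$. The function to be maximized is
\begin{equation}
\mathrm{Re}\Big[\sum_{k\in I}z_k(g_k-\xi)+\sum_{k\notin I}z_k(g_k-\xi')
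+\zeta(\xi-\xi')\Big],
\end{equation}
and its maximum over $z_k$ and $\zeta$ is the bracket in Eq.~(\ref{app}).

Finally, the Cauchy--Schwarz inequality gives
$\sqrt{\langle P\rangle}=\max_\varphi|\sum_kz_k\langle\varphi g_k\rangle|$,
with the maximum at $\varphi\propto\mathcal A^*$. Exchanging the maxima over
$z$ and $\varphi$ and using Eq.~(\ref{max}), we obtain Eq.~(\ref{avg}).

\section{Derivation of the bounds in the 2+2 and 3+$N$ schemes}
\label{appB}

In the 2+2 schemes we label the atmospheric pair by $1,2$. After averaging over
the fast oscillations and neglecting the solar splitting, one has \cite{BGG}
\begin{equation}
P=|z_1g_1+z_2g_2|^2+|\zeta|^2,\qquad\zeta=z_1+z_2=-(z_3+z_4),\qquad
4|\zeta|^2\le A^0_{\mu;e}.
\end{equation}
Let $y=|\zeta|^2/(1-c_e)$. The Cauchy--Schwarz inequality for the solar pair
gives $y\le1-c_\mu\le a^0_\mu$. For the atmospheric pair it gives
$y(1-c_e)\le c_ec_\mu\le c_e(1-y)$, that is $y\le c_e$. Hence $y\le y_0$, where
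$y_0$ is the minimum appearing in Eq.~(\ref{twotwo}). Moreover,
\begin{equation}
P\le c_ec_\mu+|\zeta|^2\le c_e+y-2c_ey.
\end{equation}
The right-hand side is nondecreasing in both variables for $c_e,y\le1/2$, which
proves Eq.~(\ref{twotwo}).

To attain it we take $c_e=a^0_e$, $c_\mu=1-y_0$, $\zeta=\sqrt{y_0(1-c_e)}$ and
$w=\sqrt{c_ec_\mu}\ge\zeta$. We put $z_{1,2}=(\zeta\pm w)/2$ and
$p_k/c_e=q_k/c_\mu=|z_k|/w$ for $k=1,2$. In the solar pair we take the $e$ and
$\mu$ components antiparallel, which gives $z_3+z_4=-\zeta$. For $g_2=-g_1$ we
then have $P=w^2+\zeta^2$, the right-hand side of Eq.~(\ref{twotwo}).

In the 3+$N$ schemes the Cauchy--Schwarz inequality and $|g_k|=1$ give
\begin{equation}
\sum_{k=1,2}w_k|g_k-\xi|\le w_{12}\sqrt{|\bar g-\xi|^2+\sigma^2},\qquad
\sum_{k\ge4}w_k|g_k-\xi|\le w_s(1+|\xi|).
\label{groups}
\end{equation}
In the first inequality we used
$\sum_{k=1,2}p_k|g_k-\xi|^2=(p_1+p_2)(|\bar g-\xi|^2+\sigma^2)$. Together with
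Eq.~(\ref{weak}), this proves Eq.~(\ref{threeN}).

Let $\Phi(\xi)$ be the bracket in Eq.~(\ref{threeN}), with $\sigma>0$ and with
its minimum at $\xi_0\ne0,g_3$. We choose $q_k\propto p_k|g_k-\xi_0|^2$ for
$k=1,2$, and one sterile state with $g_4=-\xi_0/|\xi_0|$. Both inequalities
(\ref{groups}) become equalities at $\xi_0$. Thus $F\le\Phi$ everywhere and
$F(\xi_0)=\Phi(\xi_0)$. Every subgradient of the convex function $F$ at $\xi_0$
is then a subgradient of $\Phi$. But $\Phi$ is differentiable there with zero
gradient, so $\xi_0$ minimizes $F$. It differs from every $g_k$ with $w_k>0$,
and by Appendix~\ref{appA} the bound is attained with four states.

To obtain Eq.~(\ref{explicit}) we put $\xi_\pm=\bar g\pm t\,(g_3-\bar g)/D$.
Then $|g_3-\xi_\pm|=D\mp t$ and
\begin{equation}
w_{12}\sqrt{t^2+\sigma^2}-w_3t=\sigma\sqrt{w_{12}^2-w_3^2}.
\end{equation}
We also have $|\xi_\pm|\le1+t$. Inserting $\xi_+$ in Eq.~(\ref{threeN}) gives
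the upper bound. Inserting $\xi_-$ in Eq.~(\ref{min}) with $r=3$, and using
Eq.~(\ref{groups}), gives the lower bound.

To check the ends of the range (\ref{numbers}), we take one sterile state with
$g_4=g_3$ and $z_3+z_4=w_\pm\equiv w_3\pm w_s$. Then
\begin{equation}
\mathcal A=w_\pm(g_3-\bar g)+\sum_{k=1,2}U^*_{\mu k}\,(g_k-\bar g)\,U_{ek}.
\end{equation}
The two-component vector $(g_k-\bar g)U_{ek}$ is orthogonal to $U_{ek}$ and has
length $\sigma\sqrt{p_1+p_2}$. The part of $U_{\mu k}$ orthogonal to $U_{ek}$
has squared length $q_1+q_2-w_\pm^2/(p_1+p_2)$ and an arbitrary phase. Hence the
values $|\mathcal A|=w_\pm D\pm\sigma\sqrt{w_{12}^2-w_\pm^2}$ occur. For our
benchmark they are $0.288$ and $0.152$.

\section{Derivation of the bounds in matter}
\label{appC}

Let $\Pi_s$ be the projector on all sterile flavors and let
$Z=\Pi_\tau-\Pi_s$. Subtracting $v(x)$ times the unit matrix from
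Eq.~(\ref{ham}) changes only an overall phase and gives
\begin{equation}
H=H_0+u\,\Pi_e+v\,\Pi_\mu+v\,Z.
\end{equation}
We introduce three unit vectors:
\begin{align}
i\Psi'&=H\Psi,&\Psi(0)&=\nu_\mu,\nonumber\\
i\psi'&=(H_0+v\,\Pi_\mu)\,\psi,&\psi(0)&=\nu_\mu,\\
i\chi'&=(H_0+u\,\Pi_e)\,\chi,&\chi(L)&=\nu_e.\nonumber
\end{align}
For a state $\nu_j$ of mass $m_k$, substitution in these equations shows that
$\langle\nu_j|\psi\rangle=U^*_{\mu j}h_k$ and
$\langle\chi|\nu_j\rangle=U_{ej}g_k$, with $g_k(x)$ and $h_k(x)$ given by
Eqs.~(\ref{geq}) and (\ref{heq}). Therefore
\begin{equation}
\langle\chi|\nu_e\rangle=f_e,\qquad\langle\nu_\mu|\psi\rangle=f_\mu,\qquad
\langle\chi|\nu_\mu\rangle=\sum_kz_kg_k(x),
\end{equation}
and $\|(1-\Pi_e)\chi\|=s_e$, $\|(1-\Pi_\mu)\psi\|=s_\mu$.

The transition amplitude is $\mathcal A=\langle\chi(L)|\Psi(L)\rangle$. We
integrate the identity
$\frac{d}{dx}\langle\chi|\Psi\rangle=-iv\langle\chi|(\Pi_\mu+Z)|\Psi\rangle$
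and write $\Psi=\psi+(\Psi-\psi)$. This gives the exact relation
\begin{equation}
\mathcal A=\sum_kz_kG_k-i\int_0^Lv\,\langle\chi|Z|\psi\rangle\,dx
-i\int_0^Lv\,\langle\chi|(\Pi_\mu+Z)|\Psi-\psi\rangle\,dx.
\label{exact}
\end{equation}
The operator $Z$ annihilates $\nu_e$ and $\nu_\mu$ and has norm one, so
$|\langle\chi|Z|\psi\rangle|\le s_es_\mu$. Since $(\Pi_\mu+Z)^2=1-\Pi_e$, we
have $\|(\Pi_\mu+Z)\chi\|=s_e$. With the unitary evolution operator $S(x,y)$ of
$H$,
\begin{equation}
\Psi(x)-\psi(x)=-i\int_0^xS(x,y)\,(u\,\Pi_e+v\,Z)\,\psi(y)\,dy.
\end{equation}
The operator $u\Pi_e+vZ$ annihilates $\nu_\mu$ and has norm $\kappa$. Thus
$\|\Psi(x)-\psi(x)\|\le\int_0^x\kappa\,s_\mu\,dy$. Inserting these estimates in
Eq.~(\ref{exact}), we obtain
\begin{equation}
\Big|\mathcal A-\sum_kz_kG_k\Big|\le\varepsilon.
\end{equation}
The numbers $G_k$ and $\varepsilon$ are the same for all schemes with the given
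disappearance parameters. Appendix~\ref{appA}, applied to the points $G_k$,
then gives Eq.~(\ref{matter}).

It remains to construct the two schemes mentioned in the text. Let one state
have mass $m$ and let the other three be massless. To first order in a small
angle $\theta$, let the massive state be
$\theta\,\nu_e+(\nu_\mu+\nu_a)/\sqrt2$, and let the fourth flavor $\nu_b$ be
unmixed. In the first scheme $\nu_a=\nu_\tau$ and $\nu_b$ is sterile. In the
second scheme their roles are exchanged. The sum $\sum_kz_kG_k$ is the same in
both, whereas $Z\nu_a=\pm\nu_a$.

We take constant densities and $m^2L/2E=\pi$, and put $\beta=\pi x/2L$. At
lowest order in $\theta$ and in the potentials,
\begin{equation}
\mathcal A=-\sqrt2\,\theta,\qquad
\langle\chi|Z|\psi\rangle=\pm i\sqrt2\,\theta\sin\beta\cos\beta,\qquad
s_e=2\theta\cos\beta,\qquad s_\mu=\sin\beta.
\end{equation}
The second term of Eq.~(\ref{exact}) is therefore $\pm\sqrt2\,\theta\,vL/\pi$,
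and the third is of second order in the potentials. Since
$\varepsilon=2\theta|v|L/\pi$ at this order, the two values of $|\mathcal A|$
differ by $\sqrt2\,\varepsilon$.

\begin{thebibliography}{99}

\bibitem{NuFit} I. Esteban \emph{et al.}, JHEP \textbf{12}, 216 (2024).

\bibitem{BGG-talk} S.M. Bilenky, C. Giunti and W. Grimus, talk at TAUP97,
hep-ph/9711432.

\bibitem{BGG} S.M. Bilenky, C. Giunti and W. Grimus, Phys. Rev. D
\textbf{57}, 1920 (1998), hep-ph/9710209.

\bibitem{MSTV} M. Maltoni, T. Schwetz, M.A. T\'ortola and J.W.F. Valle,
Nucl. Phys. B \textbf{643}, 321 (2002).

\bibitem{GZ} C. Giunti and E.M. Zavanin, arXiv:1508.03172.

\bibitem{KP} N. Klop and A. Palazzo, Phys. Rev. D \textbf{91}, 073017 (2015).

\bibitem{Chatto} D.S. Chattopadhyay \emph{et al.}, arXiv:2211.03473.

\bibitem{Antusch} S. Antusch \emph{et al.}, hep-ph/0607020.

\bibitem{Escrihuela} F.J. Escrihuela, D.V. Forero, O.G. Miranda, M. T\'ortola
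and J.W.F. Valle, Phys. Rev. D \textbf{92}, 053009 (2015).

\bibitem{Blennow} M. Blennow, P. Coloma, E. Fernandez-Martinez,
J. Hernandez-Garcia and J. Lopez-Pavon, JHEP \textbf{04}, 153 (2017).

\bibitem{FMN} C.S. Fong, H. Minakata and H. Nunokawa, arXiv:1609.08623.

\bibitem{EKL} S.A.R. Ellis, K.J. Kelly and S.W. Li, arXiv:2008.01088.

\bibitem{HLU} J. Hern\'andez-Garc\'{\i}a, J. L\'opez-Pav\'on and S. Urrea,
arXiv:2604.20951.

\bibitem{Bilenky} S.M. Bilenky, arXiv:1208.2497.

\bibitem{Kuhn} H.W. Kuhn, in \emph{Nonlinear Programming}, edited by J. Abadie
(North-Holland, Amsterdam, 1967).

\bibitem{KY} W. Kaplan and W.H. Yang, Math. Program. \textbf{76}, 285 (1997).

\bibitem{Denton} P.B. Denton, arXiv:2309.03262.

\bibitem{MSW} L. Wolfenstein, Phys. Rev. D \textbf{17}, 2369 (1978);
S.P. Mikheyev and A.Yu. Smirnov, Sov. J. Nucl. Phys. \textbf{42}, 913 (1985).

\bibitem{KTY} K. Kimura, A. Takamura and H. Yokomakura, Phys. Lett. B
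\textbf{537}, 86 (2002).

\bibitem{TL} E. Torrente Lujan, hep-ph/9505209.

\bibitem{Sion} M. Sion, Pacific J. Math. \textbf{8}, 171 (1958).

\end{thebibliography}

\end{document}
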